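\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\cfk}{\mathit{CFK}^\infty}
\newcommand{\hfp}{\mathit{HF}^+}
\newcommand{\hfs}{\mathit{HF}^{\mathrm{symp}}}
\newcommand{\Khr}{\overline{\mathit{Kh}}}
\newcommand{\re}{\operatorname{Re}}

\title{Lefschetz numbers and the cinquefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin, Hu, and Sivek's theorem that Khovanov homology detects $T(2,5)$. As in their work, Floer homology shows that a counterexample would have a pseudo-Anosov monodromy without interior fixed points. We exclude such a monodromy using the Lefschetz formula and Brouwer's lemma on homeomorphisms of the plane. No Khovanov homotopy, annular homology, train tracks, or computer calculations are needed. The argument also recovers Farber, Reinoso, and Wang's theorem that knot Floer homology detects $T(2,5)$.
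\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give a simpler proof that the cinquefoil $T(2,5)$ is determined by its Khovanov homology. Write $\delta=q/2-h$ for the diagonal grading on the reduced theory $\Khr$, with $q$ the quantum and $h$ the homological degree. The result is due to Baldwin, Hu, and Sivek \cite[Theorem~1.1]{bhs}:

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot. If $\Khr(K;\Z/2\Z)$ has dimension $5$ and lies in one $\delta$-grading, which is positive, then $K=T(2,5)$.
\end{theorem}

The proof in \cite{bhs} first shows that any other such knot is fibered of genus 2, with a fixed-point-free pseudo-Anosov monodromy. It then deduces that the knot is doubly periodic, and studies the quotient by means of the equivariant Khovanov spectrum, the $\mathfrak{sl}_2(\C)$-action on annular Khovanov homology, and annular instanton homology. Morton's work on exchangeable braids finally leaves $10{,}000$ braids, which are checked by computer.

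Farber, Reinoso, and Wang \cite{frw} later ruled out the monodromy directly, proving that knot Floer homology detects $T(2,5)$. They develop a theory of tight splitting for train tracks, use it to classify the fixed-point-free maps in one stratum, and treat another stratum using the classification of dilatation minimizers. Their result is also the last step in Baldwin and Sivek's instanton proof of cinquefoil detection \cite{bs-instanton}.

Our observation is that no classification is needed: the Alexander polynomial already forces a fixed point. Throughout, let
\[\Phi(t)=t^4-t^3+t^2-t+1.\]

\begin{theorem}\label{thm:dynamics}
Let $\phi$ be a pseudo-Anosov map of a closed genus-2 surface whose action on first homology has characteristic polynomial $\Phi$. Then $\phi$ has at least two fixed points.
\end{theorem}

The proof takes about two pages and uses only classical tools. It replaces everything that follows the fixed point step in \cite{bhs} or \cite{frw}. Since it assumes nothing about fractional Dehn twist coefficients, it also removes the input from tight contact structures, essential laminations, and taut foliations on which both of those proofs rely.

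\subsection{Proof outline}
By \cite{bdlls}, a knot $K$ as in Theorem~\ref{thm:main} has the knot Floer homology of $T(2,5)$, up to mirroring. So $K$ is fibered of genus 2, and its monodromy has characteristic polynomial $\Phi$. This prevents the monodromy from being reducible, and if it is periodic then $K$ is a torus knot. In the pseudo-Anosov case, a Heegaard Floer group of the doubled knot exterior vanishes, and this implies that the monodromy has no interior fixed points. Collapsing the boundary of the fiber gives a map $\phi$ with exactly one fixed point, contrary to Theorem~\ref{thm:dynamics}.

To prove Theorem~\ref{thm:dynamics}, we lift such a $\phi$ to a map $g$ of the double cover that orients its foliations. The dilatation $\lambda>1$ is then an eigenvalue of $g$ on cohomology. We also push $\phi$ down, by the hyperelliptic involution, to a map of a sphere with two distinguished points. The Lefschetz formula shows that this map has no fixed point of nonzero index in the complementary annulus. Brouwer's lemma, applied in the universal cover of the annulus, then locates all fixed points of $g^2$ (and in one case of $g^4$). These determine the characteristic polynomial of $g$, which turns out to have no root greater than $1$.

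The deep results that remain are shared with \cite{bhs}: Dowlin's spectral sequence \cite{dowlin}, which underlies \cite{bdlls}; the detection of genus and fiberedness by knot Floer homology; and the isomorphism between Heegaard Floer and periodic Floer homology. We use no result of \cite{bhs} or \cite{frw}, nor the general fixed point bounds of Ni \cite{ni-fixed} and Ghiggini--Spano \cite{gs} that grew out of \cite{bhs}.

\subsection{Other applications}
Along the way we reprove \cite[Theorem~A]{frw}:

\begin{theorem}\label{thm:hfk}
A knot $K\subset S^3$ for which there is a bigraded isomorphism $\hfkhat(K;\Q)\cong\hfkhat(T(2,5);\Q)$ is equal to $T(2,5)$.
\end{theorem}

Our proof of Theorem~\ref{thm:main} also works verbatim with any field in place of $\Z/2\Z$; compare \cite[Theorem~1.2]{bs-instanton}.

\subsection{Organization}
Background on surface maps is collected in \S\ref{sec:pA}, and the Floer-theoretic step is carried out in \S\ref{sec:floer}. Theorem~\ref{thm:dynamics} is proved in \S\ref{sec:lefschetz}, and Theorems~\ref{thm:hfk} and~\ref{thm:main} in \S\ref{sec:proof}.

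\subsection{Acknowledgements}
The strategy of \S\ref{sec:floer}, including the use of $K\#\overline K$, belongs to Baldwin, Hu, and Sivek, as does the observation that a unique fixed point is fixed by the hyperelliptic involution. We shorten their argument by using Nielsen classes in place of Cotton-Clay's calculation of symplectic Floer homology; Nielsen classes play a similar role in \cite{ni-fixed}. Testing characteristic polynomials against the Lefschetz formula for orientable foliations is the method of Lanneau and Thiffeault \cite{lt}, and the formula is used for the orientable stratum in \cite{frw}. Applying Brouwer's lemma to lifts of annulus maps is a standard device; see Franks \cite{franks}. The argument for an odd-order zero in Lemma~\ref{lem:model} appears in Schmalian--Sivek \cite[\S3]{ss} (compare \cite[Proposition~3.8]{bhs}), and Lemma~\ref{lem:irreducible} is a variant of the Casson--Bleiler criterion \cite{cb}.

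\section{Pseudo-Anosov maps}\label{sec:pA}

This section records the classical facts that we need. Surfaces are oriented and their homeomorphisms preserve orientation.

A homeomorphism $\phi$ of a closed surface $\Sigma$ is \emph{pseudo-Anosov} if there are a complex structure on $\Sigma$, a holomorphic quadratic differential $\theta\neq0$, and a number $\lambda>1$, such that $\phi$ permutes the zeros of $\theta$ and is elsewhere affine, with derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$ in the flat coordinates of $\theta$; see \cite{fm}. A point where $\theta$ has order $k-2$ is the endpoint of $k$ horizontal rays, called its \emph{prongs}. The point is \emph{regular} if $k=2$.

If $S$ is compact with connected boundary, then a pseudo-Anosov map $\psi:S\to S$ becomes a map $\phi$ of this form when $\partial S$ is collapsed to a point $p$, except that $\theta$ may have a simple pole ($k=1$) at $p$.

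At a $k$-pronged fixed point $z$, the map $\phi$ rotates the prongs by some number of steps modulo $k$, and the fixed point index is
\begin{equation}\label{eq:index}
\operatorname{ind}(\phi,z)=\begin{cases}1-k&\text{if the rotation is trivial,}\\ 1&\text{otherwise}\end{cases}
\end{equation}
(see \cite{jg}). The Lefschetz formula says that these indices sum to
\[L(\phi)=2-\operatorname{tr}\big(\phi^*|H^1(\Sigma;\R)\big).\]

Suppose that $\theta=\omega^2$ for a holomorphic 1-form $\omega$. Then $\phi^*\re\omega=\pm\lambda\re\omega$, and we call $\phi$ \emph{positive} or \emph{negative} according to the sign. The class of the harmonic form $\re\omega$ is nonzero, so $\pm\lambda$ is an eigenvalue of $\phi^*$. The sign of $\re\omega$ alternates from one prong to the next. Positive maps therefore rotate prongs by an even number of steps, and negative maps by an odd number. In particular:
\begin{itemize}
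\item every fixed point of a negative map has index $1$;
\item every regular fixed point of a positive map has index $-1$.
\end{itemize}

Two fixed points of a map $f$ are in the same \emph{Nielsen class} if they are joined by a path $c$ with $f(c)\simeq c$ rel endpoints. On a compact surface, the number of classes of nonzero total index is a homotopy invariant of $f$ \cite{jiang}. An interior fixed point of a pseudo-Anosov map $\psi:S\to S$ is alone in its Nielsen class \cite{jg}. (Otherwise $\psi$ would preserve the flat geodesic representing $c$, while scaling its horizontal and vertical lengths by $\lambda^{\pm1}$.)

Finally, we need Brouwer's lemma in the following form; see \cite{fathi} or \cite[Proposition~1.3]{franks}.

\begin{theorem}[Brouwer]\label{thm:brouwer}
Let $V$ be an orientation-preserving homeomorphism of the plane whose fixed points, if any, are isolated. If $V$ has a periodic point that is not fixed, then $V$ has a fixed point of positive index.
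\end{theorem}

\section{Floer homology and fixed points}\label{sec:floer}

Here we prove the following version of \cite[Theorem~3.5]{bhs}. All Floer groups have coefficients in $\Q$.

\begin{theorem}\label{thm:fixed}
Let $K\subset S^3$ be a genus-2 fibered knot with the bigraded knot Floer homology of $T(2,5)$. If its monodromy is freely isotopic to a pseudo-Anosov map $\psi:S\to S$, then $\psi$ fixes no interior point of $S$.
\end{theorem}

We will use a general isomorphism, obtained by combining Lee--Taubes \cite[Theorem~1.1 and the appendix]{lee-taubes} in degree one with Kronheimer--Mrowka \cite[Theorems~31.1.1 and~31.1.2]{km} and Kutluhan--Lee--Taubes \cite[Main Theorem]{klt}. The hypotheses on genus and homology make the monotonicity condition of \cite{lee-taubes} automatic.

\begin{theorem}\label{thm:iso}
Let $f$ be a nondegenerate area-preserving diffeomorphism of a closed surface of genus $m\geq3$, whose mapping torus $Y$ has $H_1(Y;\Z)\cong\Z$. Let $\mathfrak s_k$ be the $\mathrm{Spin}^c$ structure whose first Chern class evaluates to $2k$ on the fiber. Then the symplectic Floer homology of $f$ satisfies
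\[\dim\hfs(f)=\dim\hfp(Y,\mathfrak s_{m-2}).\]
\end{theorem}

Let $K$ be as in Theorem~\ref{thm:fixed}, and let $\overline K$ be its reversed mirror image.

\begin{lemma}\label{lem:vanish}
The group $\hfp(S^3_0(K\#\overline K),\mathfrak s_2)$ is zero.
\end{lemma}

\begin{proof}
A reduced model of $\cfk(K)$ has generators $x_a$ for $-2\leq a\leq2$, in Alexander grading $a$ and Maslov grading $a-2$. The gradings allow only vertical arrows $x_a\to x_{a-1}$ and horizontal arrows $x_a\to Ux_{a+1}$. The vertical and horizontal homologies are each $\Q$ in grading $0$, so after rescaling the generators the nonzero differentials are
\[\partial x_1=x_0+Ux_2,\qquad \partial x_{-1}=x_{-2}+Ux_0.\]
The complex $\cfk(\overline K)$ is the dual one. Its generator $y_a$ dual to $x_{-a}$ has Alexander grading $a$, and $\partial y_2=\pm y_1$. By the K\"unneth formula \cite{os-knot}, $C=\cfk(K\#\overline K)$ is the tensor product of these two complexes.

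By the zero-surgery formula \cite[\S4.8]{os-integer}, the group in question is the homology of the mapping cone of
\[v^++h^+:C\{i\geq0\text{ or }j\geq2\}\to C\{i\geq0\},\]
where $v^+$ is the projection and $h^+$ lowers the Maslov grading by $4$. The kernel $C\{i<0,\ j\geq2\}$ of $v^+$ has four generators, and these cancel in pairs:
\[Ux_2y_2\mapsto\pm Ux_2y_1,\qquad Ux_1y_2\mapsto U^2x_2y_2.\]
Thus $v^+_*$ is an isomorphism. Since gradings are bounded below, $(v^+_*)^{-1}h^+_*$ is locally nilpotent, and so $v^+_*+h^+_*$ is an isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The manifold $S^3_0(K\#\overline K)$ is the double of the exterior of $K$. It is therefore the mapping torus of the double $D\psi$ of $\psi$, acting on the genus-4 surface $DS=S\cup_\partial -S$. Choose a nondegenerate area-preserving diffeomorphism $f$ isotopic to $D\psi$. Then $\hfs(f)=0$ by Theorem~\ref{thm:iso} and Lemma~\ref{lem:vanish}.

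The Floer complex of $f$ is generated by its fixed points and is $\Z/2\Z$-graded by their indices. A Floer strip between two fixed points is a homotopy from a path $c$ to $f(c)$, so the complex splits as a sum over Nielsen classes. Each summand is acyclic, and its Euler characteristic is the index of the class. Hence every Nielsen class of $f$ has index zero, and the same then holds for $D\psi$.

Suppose that $\psi$ fixes an interior point $z$, and let $\bar z\in DS$ be its reflection. The folding map $r:DS\to S$ satisfies $r\circ D\psi=\psi\circ r$, so it sends the Nielsen class of $z$ for $D\psi$ into the Nielsen class of $z$ for $\psi$, which is $\{z\}$. The former class is thus $\{z\}$ or $\{z,\bar z\}$. But $z$ and $\bar z$ have the same index, which is nonzero by \eqref{eq:index}. This is a contradiction.
\end{proof}

\section{Lefschetz numbers and Brouwer's lemma}\label{sec:lefschetz}

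This section contains the proof of Theorem~\ref{thm:dynamics}. Let $\phi:\Sigma\to\Sigma$ be as in that theorem, with quadratic differential $\theta$ and dilatation $\lambda$. The roots of $\Phi$ are the primitive tenth roots of unity, so
\begin{equation}\label{eq:Lphi}
L(\phi)=1,\qquad L(\phi^2)=L(\phi^4)=3.
\end{equation}
In particular $\phi$ has a fixed point $p$. \emph{We assume throughout this section that it has no other}, so that $p$ has index $1$. Let $\tau$ be the hyperelliptic involution of the Riemann surface $\Sigma$.

\begin{lemma}\label{lem:model}
The involution $\tau$ commutes with $\phi$ and fixes $p$. Moreover, we can write
\[\Sigma:\ y^2=F(x),\qquad \theta=\frac{x\,dx^2}{y^2},\]
with $F$ squarefree and $F(0)\neq0$. Either $\deg F=5$ and $p$ is the 4-pronged point over $x=\infty$, or $\deg F=6$ and $p$ is regular.
\end{lemma}

\begin{proof}
The holomorphic quadratic differentials on a genus-2 curve $y^2=F(x)$ are $Q(x)\,dx^2/y^2$ with $\deg Q\leq2$. So $\tau^*\theta=\theta$, and the divisor of $\theta$ is the pullback of a divisor $a+a'$ on the $x$-sphere. In flat coordinates $\tau$ has derivative $\pm I$, hence so does $\phi\tau\phi^{-1}$. The latter is therefore a holomorphic involution with six fixed points, and must equal $\tau$. It follows that $\phi$ fixes $\tau(p)$, so $\tau(p)=p$.

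Suppose that all zeros of $\theta$ had even order. The obstruction to finding a square root of $\theta$ would then be a $\phi$-invariant class in $H^1(\Sigma;\Z/2\Z)$, and it would vanish because $\Phi(1)$ is odd. Then $\lambda$ or $-\lambda$ would be a root of $\Phi$, which has no real roots.

So $\theta$ has a zero of odd order. This means that $a\neq a'$ and that one of them, say $a$, is not a branch point. Moving $a$ to $0$ and $a'$ to $\infty$, and rescaling $y$, gives the stated form. If $\deg F=5$, then the point over $\infty$ is the only double zero of $\theta$, so it is fixed by $\phi$ and equals $p$. If $\deg F=6$, then $\theta$ has four simple zeros, none fixed by $\tau$, so $p$ is regular.
\end{proof}

Substituting $x=w^2$ gives the double cover on which $\theta$ acquires a square root $\omega$:
\[\tilde\Sigma:\ y^2=F(w^2),\qquad \omega=\frac{2w^2\,dw}{y}.\]
It has genus $\deg F-1$ and is branched over the simple zeros of $\theta$. It carries the deck involution $\sigma(w,y)=(-w,y)$ and a lift $(w,y)\mapsto(w,-y)$ of $\tau$, which we again call $\tau$. Both negate $\omega$.

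Since this is the orientation cover of the horizontal foliation, $\phi$ has two lifts, a positive one $g$ and a negative one $\sigma g$. The commutators of $g$ with $\sigma$ and $\tau$ cover the identity of $\Sigma$ and preserve $\re\omega$, so they are trivial. For each $n\geq1$ we thus have two positive maps $g^n,\sigma\tau g^n$ and two negative maps $\sigma g^n,\tau g^n$. The $\sigma$-invariant part of $H^1(\tilde\Sigma;\R)$ is $H^1(\Sigma;\R)$, and $\tau$ acts as $-1$ because its quotient is the $w$-sphere. Consequently
\begin{equation}\label{eq:relations}
\begin{gathered}
L(g^n)+L(\sigma g^n)=2L(\phi^n),\\
L(g^n)+L(\tau g^n)=4=L(\sigma g^n)+L(\sigma\tau g^n).
\end{gathered}
\end{equation}

Let $Z\subset\tilde\Sigma$ be the preimage of the simple zeros of $\theta$. Its points are 6-pronged; each is fixed by $\sigma$ and moved by $\tau$. Let $P$ be the preimage of $p$, a pair of points exchanged by $\sigma$. Outside $Z\cup P$, all points are regular and have $w\neq0,\infty$.

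Exactly one of $g$ and $\sigma g$ fixes the points of $P$, each with index $1$, and neither map has any other fixed point. If $\deg F=5$, then $\tau$ exchanges the points of $P$, as they are distinguished by the value of $y/w^5$. If $\deg F=6$, then $\tau$ fixes them, as they have $y=0$; and $g$ exchanges them, as a positive map has no regular fixed point of index $1$. Together with \eqref{eq:relations}, this leaves three cases:
\[
\begin{array}{c|cc|c|cccc}
\text{Case}&\deg F&|Z|&\text{maps fixing $P$ pointwise}&L(g)&L(\sigma g)&L(\tau g)&L(\sigma\tau g)\\ \hline
1&5&2&\sigma g,\ \tau g&0&2&4&2\\
2&5&2&g,\ \sigma\tau g&2&0&2&4\\
3&6&4&\sigma g,\ \sigma\tau g&0&2&4&2
\end{array}
\]

\begin{lemma}\label{lem:period-one}
All fixed points of $g,\sigma g,\tau g,\sigma\tau g$ lie in $Z\cup P$. Every point of $Z$ is a fixed point of index $1$ for both $g^2$ and $g^4$.
\end{lemma}

\begin{proof}
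We have already treated $g$ and $\sigma g$. For the positive map $\sigma\tau g$, the set $P$ contributes $0$, at most $2$, and $-2$ to the Lefschetz number in Cases 1, 2, and 3 respectively. By the table, the remaining fixed points contribute at least $|Z|$. But a point of $Z$ contributes at most $1$, and a fixed point outside $Z\cup P$ contributes $-1$. So $\sigma\tau g$ fixes every point of $Z$ with index $1$, and fixes nothing outside $Z\cup P$.

It follows that the negative map $\tau g$ also fixes $Z$ pointwise. By the table, it then has exactly $L(\tau g)$ fixed points in $Z\cup P$. As all of its fixed points have index $1$, there are no others.

Finally, at a point of $Z$ the map $\sigma\tau g$ rotates the six prongs nontrivially and by an even number of steps, so this rotation has order $3$. Hence $g^2=(\sigma\tau g)^2$ and $g^4$ also rotate them nontrivially.
\end{proof}

The next lemma is the key step.

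\begin{lemma}\label{lem:doubling}
If all fixed points of $g^n,\sigma g^n,\tau g^n,\sigma\tau g^n$ lie in $Z\cup P$, then so do all fixed points of $g^{2n}$.
\end{lemma}

\begin{proof}
The map $g^n$ descends to homeomorphisms $u$ of the $w$-sphere $\tilde\Sigma/\langle\tau\rangle$ and $b$ of the $x$-sphere $\tilde\Sigma/\langle\sigma,\tau\rangle$, with $u(w)^2=b(w^2)$. The map $b$ preserves $\{0,\infty\}$, the image of the zeros of $\theta$, and it fixes $0$ because $\sigma\tau g$ fixes $Z$ pointwise. So $b$ restricts to a homeomorphism of $\C^*$ that acts trivially on $\pi_1(\C^*)$.

Any point of $\tilde\Sigma$ over a fixed point of $b$ is fixed by one of the four maps in the statement. Thus $b$ has no fixed point in $\C^*$, except for $x(p)$ in Case~3. There the differential $x\,dx^2/F(x)$ has a simple pole, so this fixed point is 1-pronged and has index $0$ by \eqref{eq:index}.

Suppose that $g^{2n}$ fixes a point outside $Z\cup P$, with $w$-coordinate $e^{\zeta_0}$. Lift $u$ to $\tilde u:\C\to\C$ through the covering $w=e^\zeta$. Then
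\[\tilde u(\tilde u(\zeta_0))=\zeta_0+2k\pi i\]
for some $k\in\Z$. But $\tilde u$ is also a lift of $b$ through the covering $x=e^{2\zeta}$, so it commutes with the deck translation by $\pi i$. Hence
\[V=\tilde u-k\pi i\]
is another lift of $b$, and $V(V(\zeta_0))=\zeta_0$. The preimage of $x(p)$ in $\tilde\Sigma$ is $P$, so $e^{2\zeta_0}\neq x(p)$ and therefore $V(\zeta_0)\neq\zeta_0$. All fixed points of $V$ are isolated of index $0$, and this contradicts Theorem~\ref{thm:brouwer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
Let $H^-\subset H^1(\tilde\Sigma;\R)$ be the $(-1)$-eigenspace of $\sigma$. It has dimension $4$ in Cases 1 and 2, and dimension $6$ in Case~3. The cup product restricts to a $g$-invariant symplectic form on $H^-$, so the characteristic polynomial $R(t)$ of $g^*|H^-$ is palindromic. Since $[\re\omega]\in H^-$, we have $R(\lambda)=0$. We will compute $R$ from the traces
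\[s_n=\operatorname{tr}\big((g^n)^*|H^-\big)=L(\phi^n)-L(g^n)\]
and find that it has no root greater than $1$. Its first three coefficients are $1$, $-s_1$, and $(s_1^2-s_2)/2$. By Lemmas~\ref{lem:period-one} and~\ref{lem:doubling}, the fixed set of $g^2$ is exactly $Z\cup P$, and $Z$ contributes $|Z|$ to $L(g^2)$.

\smallskip\noindent\textbf{Case 1.}
The negative map $\sigma g$ rotates the four prongs at each point of $P$ by an odd number of steps, so its square $g^2$ has index $1$ there. Thus $L(g^2)=4$, and $(s_1,s_2)=(1,-1)$ by \eqref{eq:Lphi}. This gives $R=\Phi$, which has no real root.

\smallskip\noindent\textbf{Case 2.}
The positive map $g$ rotates these prongs by an even number of steps, so $g^2$ has index $-3$ at each point of $P$. Thus $L(g^2)=-4$ and $(s_1,s_2)=(-1,7)$. This gives
\[R(t)=t^4+t^3-3t^2+t+1=(t^2-1)^2+t(t-1)^2+t^2,\]
which has no positive root.

\smallskip\noindent\textbf{Case 3.}
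The points of $P$ are regular, so $L(g^2)=4-2=2$. By \eqref{eq:relations},
\[L(\sigma g^2)=4,\qquad L(\tau g^2)=2,\qquad L(\sigma\tau g^2)=0.\]
The negative maps $\sigma g^2$ and $\tau g^2$ fix the four points of $Z$ and the two points of $P$ respectively, so they fix nothing else. The positive map $\sigma\tau g^2$ moves every point of $Z$, so its fixed points all have index $-1$, and there are none. Lemma~\ref{lem:doubling} therefore applies with $n=2$, and gives $L(g^4)=4-2=2$. Thus $s_1=s_2=s_4=1$. The first two of these values show that
\[R(t)=t^6-t^5-ct^3-t+1\]
for some $c$. Newton's identities then give $s_3=1+3c$ and $s_4=1+4c$, so $c=0$ and $R(t)=(t-1)(t^5-1)$.

\smallskip
In each case $R(\lambda)\neq0$. This contradiction shows that $p$ is not the only fixed point of $\phi$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to put the pieces together. We first dispose of reducible monodromies.

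\begin{lemma}\label{lem:irreducible}
Let $S$ have genus 2 and one boundary component. A homeomorphism $h:S\to S$ whose action on $H_1(S;\Q)$ has characteristic polynomial $\Phi$ is not isotopic to a reducible map.
\end{lemma}

\begin{proof}
Suppose that $h$ permutes a nonempty collection of disjoint, pairwise non-isotopic simple closed curves, none of which bounds a disk or is parallel to $\partial S$. Their classes span an invariant isotropic subspace of $H_1(S;\Q)$, which is zero since $\Phi$ is irreducible. So each curve separates, and cuts off a one-holed torus. These tori are disjoint, so there are at most two, and $h^2$ preserves each of them. Then $h_*^2$ has a 2-dimensional invariant subspace. This is impossible, because its characteristic polynomial $t^4+t^3+t^2+t+1$ is irreducible as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hfk}]
The top nonzero Alexander grading of $\hfkhat(K;\Q)$ is $2$, and the group there is 1-dimensional. So $K$ has genus 2 \cite{os-genus} and is fibered \cite{ni-fibered,juhasz}. Its monodromy $h:S\to S$ has characteristic polynomial $t^2\Delta_K(t)=\Phi(t)$. By Lemma~\ref{lem:irreducible} and the Nielsen--Thurston classification \cite{thurston}, $h$ is freely isotopic to a periodic or a pseudo-Anosov map.

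Suppose the latter, and collapse $\partial S$ to a point $p$ to obtain a map $\phi$ of a closed genus-2 surface, again with characteristic polynomial $\Phi$. By Theorem~\ref{thm:fixed}, its only fixed point is $p$, which therefore has index $L(\phi)=1$. By \eqref{eq:index}, $p$ is not 1-pronged. So $\phi$ is a pseudo-Anosov map of the closed surface, contradicting Theorem~\ref{thm:dynamics}.

Hence $h$ is freely isotopic to a periodic map. The exterior of $K$ is then Seifert fibered, so $K$ is a torus knot of genus 2, namely $T(2,\pm5)$. The Maslov grading excludes $T(2,-5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each bigrading, the dimension of $\Khr(K;\Q)$ is at most that of $\Khr(K;\Z/2\Z)$, so both groups lie in the same single $\delta$-grading. The total dimension of each is then the sum of the absolute values of the coefficients of the Jones polynomial. Thus $\dim\Khr(K;\Q)=5$.

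Baldwin, Dowlin, Levine, Lidman, and Sazdanovic \cite[Theorem~1]{bdlls} proved that if $\Khr(K;\Q)$ is 5-dimensional and lies in one nonzero $\delta$-grading, then $K$ or its mirror has the bigraded knot Floer homology of $T(2,5)$ over $\Q$. Theorem~\ref{thm:hfk} now gives $K=T(2,\pm5)$. Since $\Khr(T(2,-5))$ lies in $\delta$-grading $-2$, we conclude that $K=T(2,5)$.
\end{proof}

\end{document}
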